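\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tD}{\widetilde{D}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title[$m$-cluster categories and diagonals]
{An elementary proof of the geometric description of $m$-cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baur and Marsh describing the
$m$-cluster category of type $A_{n-1}$ by means of the $m$-diagonals of an
$(nm+2)$-gon. We construct the equivalence directly, by indexing the
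morphisms on both sides by the lattice points of a rectangle. The proof
works over any field. It uses no coloured roots, no almost split triangles
and no previous description of a derived or orbit category as a mesh
category.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field, let $m$ and $n$ be positive integers, and let $Q$ be a
quiver of type $A_{n-1}$. The $m$-cluster category $\C$ is the orbit
category of $D^b(kQ)$ under $\tau^{-1}S^m$, where $\tau$ is the
Auslander-Reiten translate and $S$ is the shift~\cite{keller}. Baur and
Marsh~\cite[Theorem 5.6]{bm} proved that $\C$ is equivalent to the additive
hull of the mesh category of a quiver $\Gamma$ of diagonals of an
$(nm+2)$-gon. The case $m=1$ is due to Caldero, Chapoton and
Schiffler~\cite{ccs}. Our purpose is to give a simpler proof of this
theorem.

The argument in~\cite{bm} has two parts. The first, which is quoted there,
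is that the indecomposable objects of $\C$ form the mesh category of a
quotient of $\Z A_{n-1}$. This rests on Happel's description of $D^b(kQ)$
by a mesh category~\cite{happel}, followed by a passage to the orbit
category (cf.~\cite[Section 1]{bmrrt}). The second part identifies the
quotient with $\Gamma$. Vertices are matched through the coloured roots of
Fomin and Reading~\cite{fr}, using results of Thomas~\cite{thomas} and
Zhu~\cite{zhu}, and arrows are matched using zig-zag dissections.

We replace the second part by the formula $(a,b)\mapsto\{am,bm+1\}$ and an
explicit inverse. A reader who grants the first part needs only
Lemma~\ref{lm:tau} and Proposition~\ref{prop:cover}. However, we do not
assume it, because the same coordinates give the equivalence directly. Up to
a power of $\tau$, every indecomposable object is a projective module, and
morphisms from a projective module can be read off at a vertex of $Q$. They
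turn out to be indexed by a rectangle. On the other side, the mesh relations
allow the steps of a path to be reordered, which gives a spanning set
indexed by the same rectangle. Thus we obtain a functor taking spanning sets
to bases, and such a functor is fully faithful.

Several of the ingredients are familiar. The coordinates on $\Z A_{n-1}$ and
the rectangles in its mesh category are classical; see~\cite[Section
4]{pressland} for an exposition aimed at the case $m=1$. Apart
from~\cite{bm} and~\cite{ccs}, the closest work known to us is that of
Coelho Sim\~oes~\cite[Sections 5, 6]{cs}, who assigns arcs to shifted
interval modules by an explicit formula for orbit categories of negative
Calabi-Yau dimension, and that of Lamberti~\cite{lam2} on repetitive higher
cluster categories. Moving the source of a morphism to a projective module
is a standard device, used for instance in~\cite[3.2]{lam1}. The idea of
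adjusting morphisms one mesh at a time goes back to
Riedtmann~\cite{riedtmann}. What we contribute is an arrangement of these
ideas in which the general theory is no longer needed.

\section{Notation and Definitions}\label{se:notation}

All categories and functors are $k$-linear. We assume that $n\geq 2$, since
for $n=1$ both categories in the theorem are zero.

Put $N=nm+2$, and label the vertices of a regular $N$-gon $\Pi$ clockwise by
$\Z/N\Z$. An \emph{$m$-diagonal} is an unordered pair
\[
D=\{p,\,p+jm+1\},\qquad 0<j<n.
\]
Starting from the other endpoint replaces $(p,j)$ by $(p+jm+1,n-j)$. We call
$\min(j,n-j)$ the \emph{size} of $D$. It is preserved by the rotation
$\rho\{p,q\}=\{p-1,q-1\}$.

\begin{definition}[\cite{bm}]
The quiver $\Gamma=\Gamma^m_{A_{n-1}}$ has the $m$-diagonals as vertices.
There is an arrow from $\{p,q\}$ to each of $\{p+m,q\}$ and $\{p,q+m\}$
which is an $m$-diagonal. The translation is $\tau_m=\rho^m$.

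Each arrow $D\to E$ extends to a path $D\to E\to\tau_m^{-1}D$, by moving the
other endpoint. The sum of these paths, for fixed $D$, is the \emph{mesh
relation} $\mu_D$. The \emph{mesh category} $k(\Gamma)$ is the path category
of $\Gamma$ over $k$ modulo the ideal generated by all the $\mu_D$.
\end{definition}

Let $\D=D^b(kQ)$ and $F=\tau^{-1}S^m$. The \emph{$m$-cluster category}
$\C=\C^m_{A_{n-1}}$ has the same objects as $\D$, and
\[
\Hom_{\C}(X,Y)=\bigoplus_{r\in\Z}\Hom_{\D}(X,F^rY).
\]
The composite of $f:X\to F^rY$ and $g:Y\to F^{r'}Y'$ is $F^r(g)\circ f$.
In particular, $X\cong FX$ in $\C$.

Reflection functors show that $\D$, together with $S$ and $\tau$, does not
depend on the orientation of $Q$. So we take $Q$ to be
$1\leftarrow 2\leftarrow\cdots\leftarrow n-1$, and regard modules as
representations of $Q$. For $0\leq a<b<n$, the \emph{interval module}
$M(a,b)$ has $k$ at the vertices $a+1,\dots,b$, joined by identity maps, and
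zero elsewhere. The indecomposable projective and injective modules are
$P_b=M(0,b)$ and $I_b=M(b-1,n-1)$. We use the following basic facts
(see~\cite{gabriel} and~\cite[Chapter I]{happel}).
\begin{itemize}
\item[(A)] Every object of $\D$ is a finite direct sum of shifts of interval
modules.
\item[(B)] The autoequivalence $\tau$ is $S^{-1}\nu$. Here $\nu$ acts
termwise on complexes of projectives by the Nakayama functor, which is an
equivalence from projective to injective modules with $\nu P_b\cong I_b$.
\item[(C)] For a module $M$, the space $\Hom_{\D}(P_b,S^rM)$ is zero if
$r\neq 0$. If $r=0$, it is naturally isomorphic to the space of $M$ at the
vertex $b$.
\end{itemize}

\section{The derived category in terms of a strip}

Let $\tG$ be the quiver whose vertices are the points $(a,b)\in\Z^2$ with
$0<b-a<n$, and whose arrows are the steps $(a,b)\to(a+1,b)$ and
$(a,b)\to(a,b+1)$ between such points. This is a copy of $\Z A_{n-1}$. It
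has two commuting automorphisms,
\[
s(a,b)=(b,a+n),\qquad t(a,b)=(a-1,b-1).
\]
The $s$-orbit of $(a,b)$ consists of the pairs of consecutive terms of the
sequence
\[
\cdots<b-n<a<b<a+n<b+n<\cdots,
\]
and exactly two terms of this sequence lie in $\{0,\dots,n-1\}$. So each
vertex can be written uniquely as $x=s^r(a,b)$ with $0\leq a<b<n$, and we
put $X_x=S^rM(a,b)$. This lists every shifted interval module exactly once.

\begin{lemma}\label{lm:tau}
For every vertex $x$ of $\tG$, we have $SX_x\cong X_{sx}$ and
$\tau X_x\cong X_{tx}$.
\end{lemma}

\begin{proof}
The first statement holds by definition. As $\tau$ commutes with $S$, it is
enough to prove the second for $x=(a,b)$ with $0\leq a<b<n$. If $a=0$, then
$\tau X_x\cong S^{-1}I_b$, which has label $s^{-1}(b-1,n-1)=(-1,b-1)$. If
$a>0$, then $X_x$ has projective resolution $P_a\to P_b$. By (B), $\tau X_x$
is the complex $I_a\to I_b$ in degrees $0$ and $1$. Its differential is
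non-zero, so is a multiple of the natural surjection, whose kernel is
$M(a-1,b-1)$.
\end{proof}

The \emph{rectangle} of a vertex $x=(a,b)$ is
\[
R(x)=\{(c,d)\in\Z^2 \,:\, a\leq c<b\leq d<a+n\}.
\]
It lies in $\tG$ and contains the target of each arrow starting at $x$. If
$y\in R(x)$, then there is a path from $x$ to $y$, and every such path stays
in $R(x)$.

\begin{lemma}\label{lm:hom}
(1) The space $\Hom_{\D}(X_x,X_y)$ is one-dimensional if $y\in R(x)$, and is
zero otherwise.

(2) Given a path $x=x_0\to\cdots\to x_l=y$ in $\tG$ and non-zero morphisms
$f_i:X_{x_{i-1}}\to X_{x_i}$, the composite $f_l\cdots f_1$ spans
$\Hom_{\D}(X_x,X_y)$.
\end{lemma}

\begin{proof}
Since $R(tx)=tR(x)$, Lemma~\ref{lm:tau} allows us to apply a power of $\tau$
and assume that $x=(0,b)$, so that $X_x=P_b$. Then $R(x)$ consists of the
labels of those modules $M(c,d)$ which are non-zero at $b$, and (1) follows
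from (C).

For (2) we may suppose that $y\in R(x)$, so that all $x_i$ lie in $R(x)$.
By (1), each $f_i$ is a non-zero multiple of an inclusion
$M(c,d)\to M(c,d+1)$ or of a projection $M(c,d)\to M(c+1,d)$, with both
modules non-zero at $b$. Each $f_i$ is therefore bijective at $b$, and the
composite is non-zero.
\end{proof}

\section{From the strip to the polygon}

We send the vertex $(a,b)$ of $\tG$ to the $m$-diagonal
\[
\pi(a,b)=\{am,\,bm+1\}.
\]
Since $nm+1\equiv-1$ modulo $N$, we have
\begin{equation}\label{eq:rotation}
\pi s=\rho\pi,\qquad \pi t=\rho^m\pi=\tau_m\pi.
\end{equation}
Hence $\pi$ is constant on the orbits of $\varphi=t^{-1}s^m$. These orbits
are infinite, because $\varphi$ increases $a+b$ by $N$. By
Lemma~\ref{lm:tau}, $FX_x\cong X_{\varphi x}$.

\begin{prop}\label{prop:cover}
The map $\pi$ induces a bijection from $\varphi$-orbits of vertices to
$m$-diagonals. For each vertex $x$, it takes the arrows starting at $x$
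bijectively to the arrows starting at $\pi(x)$. Thus
$(\tG/\varphi,t)\cong(\Gamma,\tau_m)$.
\end{prop}

\begin{proof}
We define an inverse by sending $\{p,p+jm+1\}$, where $p\in\Z$ and $0<j<n$,
to the orbit of $s^{-p}(0,j)$. Write $\sim$ for equality of orbits. As $s^m$
and $t$ agree on orbits, we have
\[
s^{-p-jm-1}(0,n-j)\sim s^{-p-1}t^{-j}(0,n-j)=s^{-p-1}(j,n)=s^{-p}(0,j).
\]
So the orbit is unchanged when $(p,j)$ is replaced by $(p+jm+1,n-j)$. Making
this replacement twice gives $(p+N,j)$, so the orbit depends only on the
diagonal. The two maps are mutually inverse, since
\[
\pi s^{-p}(0,j)=\rho^{-p}\{0,jm+1\}
\quad\text{and}\quad
s^{-am}(0,b-a)\sim t^{-a}(0,b-a)=(a,b).
\]

Finally, increasing $a$ or $b$ by $1$ adds $m$ to the corresponding endpoint
of $\pi(a,b)$. The step leaves $\tG$ exactly when $b-a$ becomes $0$ or $n$,
which is exactly when the diagonal becomes a side of $\Pi$. This proves the
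statement about arrows.
\end{proof}

\begin{ex}
Take $n=4$ and $m=2$, so that $N=10$ and $\varphi(a,b)=(a+5,b+5)$. Part of
$\tG$ is drawn on the left, and its image in $\Gamma$ on the right. The
rectangle $R(0,2)$ is the square from $(0,2)$ to $(1,3)$.
\[
{\small
\xymatrix@R=4mm@C=1mm{
 & & (0,3)\ar[rd] & \\
 & (0,2)\ar[ru]\ar[rd] & & (1,3) \\
(0,1)\ar[ru] & & (1,2)\ar[ru] &
}
\qquad\quad
\xymatrix@R=4mm@C=1mm{
 & & {\{0,7\}}\ar[rd] & \\
 & {\{0,5\}}\ar[ru]\ar[rd] & & {\{2,7\}} \\
{\{0,3\}}\ar[ru] & & {\{2,5\}}\ar[ru] &
}}
\]
\end{ex}

\section{An equivalence of categories}

For each $m$-diagonal $D$, fix a vertex $\tD\in\pi^{-1}(D)$ and write
$X_D=X_{\tD}$. By Proposition~\ref{prop:cover}, a path $w$ in $\Gamma$
starting at $D$ lifts uniquely to a path in $\tG$ starting at $\tD$. We
denote the end of this lift by $e(w)$.

\begin{lemma}\label{lm:paths}
Let $w$ and $w'$ be paths in $\Gamma$ starting at $D$. In $k(\Gamma)$, we
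have $w=\pm w'$ if $e(w)=e(w')$, and $w=0$ if $e(w)\notin R(\tD)$.
\end{lemma}

\begin{proof}
Let $\tD=(a,b)$ and $e(w)=(c,d)$, so that $c\geq a$ and $d\geq b$. Consider
all lattice paths in $\Z^2$ from $(a,b)$ to $(c,d)$ with steps $(1,0)$ and
$(0,1)$. Give each of them a value in $k(\Gamma)$, namely its image under
$\pi$ if it stays in $\tG$, and zero otherwise.

Suppose that two such paths differ only in the order of the two steps
following a point $z$. If one of their common points lies outside $\tG$,
both values are zero. If not, the sum of the values is $\mu_{\pi(z)}$
composed with a path on each side, which is zero. Any two of the lattice
paths are related by a sequence of such exchanges, so all the values agree
up to sign.

If $(c,d)\notin R(\tD)$, then $c\geq b$ or $d\geq a+n$. The lattice path
through $(c,b)$, respectively $(a,d)$, then leaves $\tG$, so all the values
are zero.
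\end{proof}

We now turn to $\C$. Replacing $\D$ by a skeleton containing the $X_x$, we
may assume that $F$ is an automorphism with $FX_x=X_{\varphi x}$. By
Proposition~\ref{prop:cover}, the definition of $\C$ then reads
\begin{equation}\label{eq:sum}
\Hom_{\C}(X_D,X_E)=\bigoplus_{y\in\pi^{-1}(E)}\Hom_{\D}(X_{\tD},X_y).
\end{equation}
By Lemma~\ref{lm:hom}(1), the summand indexed by $y$ is one-dimensional if
$y\in R(\tD)$ and is zero otherwise.

For each arrow $\alpha:D\to E$, choose a non-zero element $f_\alpha$ of the
summand indexed by $e(\alpha)$. For a path $w$ from $D$ to $E$, let $f_w$ be
the composite in $\C$ of the morphisms chosen for its arrows. By the rule
for composition in $\C$, this is a composite in $\D$ of non-zero morphisms
$F^r(f_\alpha)$ along the lift of $w$. So Lemma~\ref{lm:hom}(2) shows that,
whatever the choices,
\begin{equation}\label{eq:span}
f_w \text{ spans the summand of \eqref{eq:sum} indexed by } e(w).
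\end{equation}

\begin{lemma}\label{lm:scalars}
The $f_\alpha$ can be chosen so as to satisfy all the mesh relations.
\end{lemma}

\begin{proof}
Start with any choice, and treat the relations $\mu_D$ one at a time, in
order of weakly decreasing size of $D$. If $\tD=(a,b)$, then every path $w$
occurring in $\mu_D$ has $e(w)=(a+1,b+1)$. This point lies in $R(\tD)$
exactly when $2\leq b-a\leq n-2$, that is, when $D$ has size at least $2$.
So for $D$ of size $1$ the relation holds automatically, by~\eqref{eq:span}.

Suppose that $D=\{p,p+jm+1\}$ has size $j\geq 2$. Then $\mu_D=w+w'$, where
$w$ begins with the arrow $\alpha:D\to E=\{p+m,p+jm+1\}$, and $E$ has size
$j-1$. By~\eqref{eq:span}, $f_w$ and $f_{w'}$ span the same one-dimensional
space, so we can multiply $f_\alpha$ by a non-zero scalar to obtain
$f_w+f_{w'}=0$. The only other occurrence of $\alpha$ in a mesh relation is
in $\mu_{\tau_mE}$. Since $\tau_mE$ has size $j-1$, no relation treated
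earlier is disturbed.
\end{proof}

We can now prove the theorem of Baur and Marsh.

\begin{theorem}\label{thm:main}
Over any field $k$, the additive category generated by the mesh category of
$\Gamma^m_{A_{n-1}}$ is equivalent to the $m$-cluster category
$\C^m_{A_{n-1}}$. Under this equivalence, $S$ and $\tau$ act on
$m$-diagonals as the rotations $\rho$ and $\tau_m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:scalars}, there is a functor $\Psi:k(\Gamma)\to\C$ with
$\Psi(D)=X_D$ and $\Psi(w)=f_w$. Fix $D$ and $E$. For each
$y\in R(\tD)\cap\pi^{-1}(E)$, choose a path $w_y$ from $D$ to $E$ with
$e(w_y)=y$. The $w_y$ span $\Hom_{k(\Gamma)}(D,E)$ by Lemma~\ref{lm:paths},
and their images form a basis of $\Hom_{\C}(X_D,X_E)$ by~\eqref{eq:sum}
and~\eqref{eq:span}. Hence $\Psi$ is fully faithful, and so is its extension
to finite direct sums. This extension is essentially surjective by (A),
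since $X_x\cong X_{\pi(x)}$ in $\C$ for every $x$. The last statement
follows from Lemma~\ref{lm:tau} and~\eqref{eq:rotation}.
\end{proof}

\begin{remark}
The category $k(\Gamma)$ is graded by path length, with relations in degree
$2$, and its morphism spaces are finite dimensional. So its radical is its
part of positive degree, and the arrows form a basis of the radical modulo
its square. Thus the theorem also recovers the identification of
$(\Gamma,\tau_m)$ with the Auslander-Reiten quiver of $\C$, with the
translation induced by $\tau$, given in~\cite[Proposition 5.5]{bm}.
\end{remark}

\begin{thebibliography}{BMRRT}

\bibitem[BM]{bm}
K. Baur and B. R. Marsh.
\textit{A geometric description of $m$-cluster categories.}
Trans. Amer. Math. Soc. \textbf{360} (2008), no. 11, 5789--5803;
arXiv:math/0607151.

\bibitem[BMRRT]{bmrrt}
A. B. Buan, B. R. Marsh, M. Reineke, I. Reiten and G. Todorov.
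\textit{Tilting theory and cluster combinatorics.}
Adv. Math. \textbf{204} (2006), no. 2, 572--618.

\bibitem[CCS]{ccs}
P. Caldero, F. Chapoton and R. Schiffler.
\textit{Quivers with relations arising from clusters ($A_n$ case).}
Trans. Amer. Math. Soc. \textbf{358} (2006), no. 3, 1347--1364.

\bibitem[CS]{cs}
R. Coelho Sim\~oes.
\textit{Hom-configurations in triangulated categories generated by spherical
objects.} arXiv:1312.4769, December 2013.

\bibitem[FR]{fr}
S. Fomin and N. Reading.
\textit{Generalized cluster complexes and Coxeter combinatorics.}
Int. Math. Res. Not. \textbf{2005}, no. 44, 2709--2757.

\bibitem[Gab]{gabriel}
P. Gabriel.
\textit{Unzerlegbare Darstellungen I.}
Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem[Hap]{happel}
D. Happel.
\textit{Triangulated categories in the representation theory of finite
dimensional algebras.}
LMS Lecture Note Series 119, Cambridge University Press, 1988.

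\bibitem[Kel]{keller}
B. Keller.
\textit{On triangulated orbit categories.}
Doc. Math. \textbf{10} (2005), 551--581.

\bibitem[La1]{lam1}
L. Lamberti.
\textit{A geometric interpretation of the triangulated structure of
$m$-cluster categories.} arXiv:1107.1041, July 2011.

\bibitem[La2]{lam2}
L. Lamberti.
\textit{Repetitive higher cluster categories of type $A_n$.}
arXiv:1201.1767, January 2012.

\bibitem[Pre]{pressland}
M. Pressland.
\textit{From frieze patterns to cluster categories.}
arXiv:2010.14302, October 2020.

\bibitem[Rie]{riedtmann}
C. Riedtmann.
\textit{Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck.}
Comment. Math. Helv. \textbf{55} (1980), no. 2, 199--224.

\bibitem[Tho]{thomas}
H. Thomas.
\textit{Defining an $m$-cluster category.}
J. Algebra \textbf{318} (2007), 37--46.

\bibitem[Zhu]{zhu}
B. Zhu.
\textit{Generalized cluster complexes via quiver representations.}
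J. Algebraic Combin. \textbf{27} (2008), 35--54.

\end{thebibliography}
\end{document}
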